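\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\G}{{\rm G}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\U}{{\rm U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Deformed $\G_2$-instantons as eigenvectors]{Deformed $\G_2$-instantons on 3-Sasakian 7-manifolds as eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Lotay and Oliveira on deformed $\G_2$-instantons on 3-Sasakian 7-manifolds. For the connections in question, a count of ranks turns the cubic equation into the ordinary $\G_2$-instanton equation for a shifted 4-form. The solutions are then the eigenvectors, of prescribed length, of a diagonal $3\times3$ matrix. The same argument covers all the $\G_2$-structures and line bundles in their construction. We also recover their results on obstructions, without using the structure theory of the moduli space or the Chern--Simons functional.
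\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Mirror symmetry predicts that calibrated submanifolds in $\G_2$ geometry have gauge-theoretic counterparts. This led Lee and Leung \cite{LL} to add a cubic term to the $\G_2$-instanton equation.

\begin{definition}
Let $\varphi$ be a coclosed $\G_2$-structure on a 7-manifold $X$, with dual 4-form $\psi$. A unitary connection $A$ on a Hermitian line bundle over $X$ is a \emph{$\G_2$-instanton} if $F_A\wedge\psi=0$. It is a \emph{deformed $\G_2$-instanton}, or deformed Donaldson--Thomas connection, if
\begin{equation}\label{eq:dG2}
\tfrac16F_A^3+F_A\wedge\psi=0.
\end{equation}
\end{definition}

Lotay and Oliveira \cite{LO} found the first \emph{non-trivial} solutions of \eqref{eq:dG2}. The word excludes flat connections and the lower-dimensional constructions of \cite[\S3]{LO}, which are pullbacks from a 4-dimensional base and pullbacks along circle bundles over Calabi--Yau 3-folds. Fowdar later constructed non-compact examples \cite{F1} and $\mathrm{Spin}(7)$ analogues \cite{F2}.

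\subsection{Main results}
A 3-Sasakian 7-manifold carries coclosed $\G_2$-structures $\varphi_{t,\varepsilon}$, for $t>0$ and $\varepsilon=\pm1$. Two of these, $\varphi^{ts}=\varphi_{1,-1}$ and $\varphi^{np}=\varphi_{1/\sqrt5,+1}$, are nearly parallel. Our aim is a simpler proof of the following result, which combines Theorems 1.3 and 1.7 of \cite{LO}.

\begin{theorem}[Lotay--Oliveira]\label{thm:np}
Let $X$ be a compact $3$-Sasakian $7$-manifold and $L$ the trivial line bundle. Alternatively, let $\pi:X\to\overline{\mathbb{CP}^2}$ be the Aloff--Wallach space $\SU(3)/\U(1)_{1,1}$ and $L=\pi^*\mathcal O(k)$, with $k\in\mathbb Z$. Then the non-trivial deformed $\G_2$-instantons on $L$ include
\begin{itemize}
\item a circle, for $\varphi^{ts}$;
\item a $2$-sphere, for $\varphi^{np}$.
\end{itemize}
\end{theorem}

In both cases $L$ has an anti-self-dual connection $A_0$ whose curvature has constant size $\kappa$ (Definition \ref{dfn:ASD}); on the trivial bundle $A_0$ is the product connection and $\kappa=0$. With $\eta_1,\eta_2,\eta_3$ the contact forms of $X$, set
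\begin{equation}\label{eq:ansatz}
A_a=A_0-\tfrac i2(a_1\eta_1+a_2\eta_2+a_3\eta_3),\quad a\in\R^3,
\qquad\quad T=2t^2\,\mathrm{diag}(\varepsilon,\varepsilon,1).
\end{equation}
The next statement contains the full classification for all $t$ and $\varepsilon$ given in \cite[Propositions 4.4 and 4.10]{LO}, where the coefficients are $-a_j/2$.

\begin{theorem}\label{thm:main}
The connection $A_a$ is a deformed $\G_2$-instanton for $\varphi_{t,\varepsilon}$ if and only if
\begin{equation}\label{eq:eigen}
Ta=(1+\kappa^2-|a|^2)\,a.
\end{equation}
Thus the solutions are $a=0$ and, for each eigenvalue $\tau<1+\kappa^2$ of $T$, the sphere $|a|^2=1+\kappa^2-\tau$ in the corresponding eigenspace:
\begin{center}
\begin{tabular}{c|c|c|c|c}
$\varepsilon$ & eigenspace & $\tau$ & solutions & present when\\ \hline
$+1$ & $\R^3$ & $2t^2$ & a $2$-sphere & $2t^2<1+\kappa^2$\\
$-1$ & $a_3=0$ & $-2t^2$ & a circle & always\\
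$-1$ & $a_1=a_2=0$ & $2t^2$ & two points & $2t^2<1+\kappa^2$
\end{tabular}
\end{center}
\end{theorem}

\begin{remark}
The proof in \cite{LO} is a direct calculation. It evaluates $F_A\wedge\psi$ and $F_A^3$ separately in the coframe and solves the resulting cubic system by cases. It then starts again for $\pi^*\mathcal O(k)$, where the cube has further cross terms. We never compute the cube in the coframe. Lemma \ref{lem:linear}, which uses only a splitting $7=3+4$, absorbs it into $\psi$. What remains is one linear calculation, the same for every bundle, and the list of cases is the list of eigenspaces of $T$.
\end{remark}

\begin{remark}
The ansatz \eqref{eq:ansatz} is that of \cite{LO}. Ball and Oliveira \cite[Proposition 17]{BO} had used it for ordinary $\G_2$-instantons, and our linear calculation is a version of theirs and of \cite[(4.3)]{LO}. The contribution here is the reduction to that calculation. The $\G_2$-instanton equation is also known to be a scaling limit of \eqref{eq:dG2}, see \cite{F1,KP}; our reduction is exact and involves no limit.
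\end{remark}

The other two theorems in the introduction of \cite{LO}, numbered 1.10 and 1.11, concern deformations (see Definition \ref{dfn:obs}). They are derived there from the moduli space theory of Kawai and Yamamoto \cite{KY} and from the Hessian of the Chern--Simons type functional of \cite{KL}. We prove them directly.

\begin{theorem}[Lotay--Oliveira]\label{thm:obs}
Let $X$ be a compact $3$-Sasakian $7$-manifold.
\begin{itemize}
\item[(i)] Every solution on a circle or $2$-sphere in Theorem \ref{thm:main} is obstructed.
\item[(ii)] The product connection is obstructed for $\varphi_{1/\sqrt2,\pm1}$.
\item[(iii)] The product connection is unobstructed, rigid and isolated for $\varphi^{ts}$ and $\varphi^{np}$. The moduli space on the trivial bundle therefore has one component which is a point, and another which contains a circle or a $2$-sphere respectively.
\end{itemize}
\end{theorem}

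\subsection{Summary}
Section \ref{sec:3S} defines the objects in the statements above. Section \ref{sec:ex} proves Theorems \ref{thm:np} and \ref{thm:main}. Section \ref{sec:moduli} proves Theorem \ref{thm:obs} and is not needed for the other results. Manifolds are connected, and all sums are written out.

\section{3-Sasakian geometry}\label{sec:3S}

We follow the conventions of \cite[\S2]{LO}; a general reference is \cite{BG}.

\subsection{Structure equations}
A complete Riemannian 7-manifold $X$ is \emph{3-Sasakian} if its metric cone is hyperk\"ahler, with complex structures $I_1,I_2,I_3=I_1I_2$. Along $X=\{r=1\}$, the vector fields $\xi_j=-I_j\partial_r$ are orthonormal. Let $\eta_j$ be their dual 1-forms, let $V$ be their span and let $H=V^\perp$, so that
\[
TX=V\oplus H,\qquad \operatorname{rank}V=3,\qquad \operatorname{rank}H=4.
\]
We call forms in $\Lambda^*V^*$ \emph{vertical} and forms in $\Lambda^*H^*$ \emph{horizontal}. The vertical 2-forms have the basis
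\[
\nu_1=\eta_2\wedge\eta_3,\qquad \nu_2=\eta_3\wedge\eta_1,\qquad \nu_3=\eta_1\wedge\eta_2.
\]
The K\"ahler forms of the cone are $-\frac12d(r^2\eta_j)$. Restricting them to the orthogonal quaternionic lines $\R\partial_r\oplus V$ and $H$ gives
\begin{equation}\label{eq:str}
-\tfrac12d\eta_j=\nu_j+\omega_j,\qquad\quad \omega_j\wedge\omega_l=2\delta_{jl}\,v,
\end{equation}
where the $\omega_j$ are horizontal 2-forms and $v$ is the volume form of $H$. Theorem \ref{thm:main} uses nothing about $X$ beyond \eqref{eq:str}.

\subsection{\texorpdfstring{$\G_2$}{G2}-structures}
By definition,
\[
\varphi_{t,\varepsilon}=\varepsilon t^3\,\eta_1\wedge\eta_2\wedge\eta_3-t\,(\eta_1\wedge\omega_1+\eta_2\wedge\omega_2+\varepsilon\,\eta_3\wedge\omega_3).
\]
In terms of the diagonal entries $T_j$ of $T$, the dual 4-form is
\begin{equation}\label{eq:psi}
\psi_{t,\varepsilon}=v-\tfrac12\sum_jT_j\,\nu_j\wedge\omega_j.
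\end{equation}
It is closed, because $v$ is locally the pullback of a volume form on the leaf space of $V$, and $(d\eta_j)^2=8(v+\nu_j\wedge\omega_j)$. The structures $\varphi^{ts}$ and $\varphi^{np}$ are the standard \emph{nearly parallel} ones \cite{FKMS}: they satisfy $d\varphi=\lambda\psi$ for a constant $\lambda\neq0$, and their metrics are Einstein with positive scalar curvature.

\subsection{Anti-self-dual connections}

\begin{definition}\label{dfn:ASD}
A unitary connection $A_0$ on a line bundle over $X$ is \emph{anti-self-dual of constant size} $\kappa\ge0$ if $F_{A_0}=i\beta$, where $\beta$ is horizontal and
\begin{equation}\label{eq:beta}
\beta\wedge\omega_j=0\quad(j=1,2,3),\qquad\quad \beta\wedge\beta=-2\kappa^2v.
\end{equation}
\end{definition}

\begin{example}\label{ex:AW}
The Aloff--Wallach space is the $\SO(3)$-bundle of frames of $\Lambda^2_+\overline{\mathbb{CP}^2}$, and the $\omega_j$ span the pullback of $\Lambda^2_+$. The Fubini--Study form $\omega_{FS}$ is anti-self-dual for this orientation, with $\pi^*\omega_{FS}^2=-2v$. The standard connection on $\mathcal O(k)$ has curvature a constant multiple of $\omega_{FS}$, so its pullback satisfies \eqref{eq:beta}.
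\end{example}

\begin{remark}
In \cite{LO} this curvature is written $ik\omega_{FS}$, which corresponds to $\kappa=|k|$. For the base metric of scalar curvature 48, the Ricci form $12\omega_{FS}$ represents $2\pi c_1(\mathcal O(3))$, which gives $\kappa=4|k|$ instead. Theorem \ref{thm:main} holds for any $\kappa$, and Theorem \ref{thm:np} does not depend on its value.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Removing the cubic term}
The following observation is pointwise and involves no $\G_2$ geometry.

\begin{lemma}\label{lem:linear}
Let $F=i(\nu+h)$, with $\nu$ a vertical and $h$ a horizontal $2$-form, and write $h\wedge h=2p\,v$. Then, for every $4$-form $\psi$,
\[
\tfrac16F^3+F\wedge\psi=F\wedge(\psi-p\,v).
\]
\end{lemma}

\begin{proof}
Since $V$ has rank 3 and $H$ has rank 4, we have $\nu^2=0$ and $h^3=h\wedge v=0$. Hence $\frac16F^3=-\frac i2\,\nu\wedge h^2=-p\,F\wedge v$.
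\end{proof}

\subsection{Deformed \texorpdfstring{$\G_2$}{G2}-instantons}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:str}, the curvature of $A_a$ is $F=i(\nu+h)$ with $\nu=\sum_ja_j\nu_j$ and $h=\beta+\sum_ja_j\omega_j$. By \eqref{eq:str} and \eqref{eq:beta}, we have $h\wedge\omega_j=2a_jv$ and $p=|a|^2-\kappa^2$. Lemma \ref{lem:linear} and \eqref{eq:psi} now give
\begin{equation}\label{eq:key}
\tfrac16F^3+F\wedge\psi_{t,\varepsilon}
=F\wedge\Big((1-p)\,v-\tfrac12\sum_jT_j\,\nu_j\wedge\omega_j\Big)
=i\sum_j(1-p-T_j)\,a_j\,\nu_j\wedge v,
\end{equation}
where the last step uses $h\wedge v=0=\nu\wedge\nu_j$. The forms $\nu_j\wedge v$ are linearly independent, so \eqref{eq:key} vanishes exactly when $Ta=(1-p)a$. This is \eqref{eq:eigen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Take $A_0$ to be the product connection or the connection of Example \ref{ex:AW}. For $\varphi^{ts}$, the eigenvalue $\tau=-2$ gives the circle $a_3=0$, $|a|^2=3+\kappa^2$. For $\varphi^{np}$, the eigenvalue $\tau=\frac25$ gives the 2-sphere $|a|^2=\frac35+\kappa^2$. Different values of $a$ give different curvatures, so these connections are pairwise gauge inequivalent.

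It remains to check non-triviality, a point left implicit in \cite{LO}. Here $p=1-\tau\neq0$, so $F^3=-6ip\,\nu\wedge v$ vanishes nowhere. Thus $A_a$ is not flat and is not pulled back from any space of dimension less than 6. Finally, on a circle bundle with connection $\theta$ over a Calabi--Yau 3-fold, the $\G_2$-structure is $\theta\wedge\omega+\operatorname{Re}\Omega$. Its derivative $d\theta\wedge\omega$ is annihilated by the fibre direction. No non-zero vector annihilates $\lambda\psi$, so a nearly parallel structure is never of this kind.
\end{proof}

\begin{remark}
Lemma \ref{lem:linear} explains the critical value $t=1/\sqrt2$. If $p<1$, then
\[
\psi_{t,\varepsilon}-p\,v=(1-p)\,\psi_{s,\varepsilon},\qquad s=t/\sqrt{1-p},
\]
so the cubic term merely changes the size of the fibres. The 2-spheres in Theorem \ref{thm:main} consist of the ordinary $\G_2$-instantons that Ball and Oliveira found at $s=1/\sqrt2$, and the radius is the one that moves $t$ to this value. When $\kappa=0$ the fibres can only grow, which forces $t<1/\sqrt2$.
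\end{remark}

\section{Moduli spaces}\label{sec:moduli}

In this section $X$ is compact. The \emph{moduli space} is the set of solutions of \eqref{eq:dG2} modulo gauge, with the $C^\infty$ topology. We use the notion of obstruction from \cite{KY,LO}.

\begin{definition}\label{dfn:obs}
The derivative of the left side of \eqref{eq:dG2} at $A$, in the direction $ib$, is $iD_Ab$, where
\[
D_A:\Omega^1(X)\to d\Omega^5(X),\qquad D_Ab=\big(\tfrac12F_A^2+\psi\big)\wedge db.
\]
A solution $A$ is \emph{unobstructed} if $D_A$ is surjective, and \emph{obstructed} otherwise. It is \emph{rigid} if $\ker D_A$ consists of exact forms.
\end{definition}

\subsection{Obstructed solutions}
The easy half of the Fredholm alternative is all we need.

\begin{lemma}\label{lem:obs}
If $D_Ab=0$ for some $b$ with $db\neq0$, then $A$ is obstructed.
\end{lemma}

\begin{proof}
The form $\frac12F_A^2+\psi$ is closed, so Stokes' theorem gives $\int b\wedge D_Ac=\int c\wedge D_Ab=0$ for every 1-form $c$. On the other hand $\int b\wedge d{*}db=\|db\|^2>0$. So $d{*}db$ is not in the image of $D_A$.
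\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obs}\,(i) and (ii)]
Suppose that $a(s)$ is a curve with $a'(0)\ne0$ along which \eqref{eq:key} is $O(s^2)$. Then $b=\sum_ja_j'(0)\eta_j$ lies in the kernel of $D_{A_{a(0)}}$, and $db\neq0$ by \eqref{eq:str}, so Lemma \ref{lem:obs} applies. For (i), take a curve in the circle or sphere. For (ii), we have $\kappa=0$ and $T_3=1$; take $a(s)=(0,0,s)$, along which \eqref{eq:key} equals $-is^3\nu_3\wedge v$.
\end{proof}

\subsection{The flat connection}
The remaining argument is standard; compare \cite[\S2.1]{BO} and \cite{KY}. We include it for completeness. Norms $\|\cdot\|$ are $L^2$ norms.

\begin{proof}[Proof of Theorem \ref{thm:obs}\,(iii)]
At the product connection the operator is $Db=\psi\wedge db$. The splitting $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ gives, for every 2-form $f$,
\[
|f|^2\,\vol=|f\wedge\psi|^2\,\vol\pm f\wedge f\wedge\varphi,\qquad\quad |f\wedge\psi|\le\sqrt3\,|f|,
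\]
where the sign depends on the orientation convention \cite[\S2]{Br}. Put $f=db$, integrate, and use $d\varphi=\lambda\psi$ to get
\[
\|db\|^2\le\|Db\|^2+|\lambda|\,\|b\|\,\|Db\|.
\]
We may replace $b$ by its coexact part, whose norm is at most a constant times $\|db\|$. Hence there is a constant $C$ such that
\begin{equation}\label{eq:est}
\|db\|\le C\,\|Db\|\qquad\text{for all }b\in\Omega^1(X).
\end{equation}
Closed 1-forms on $X$ are exact, by Myers' theorem, so \eqref{eq:est} proves rigidity.

If the connection $d+ib$ solves \eqref{eq:dG2}, then $Db=\frac16(db)^3$, and \eqref{eq:est} gives $\|db\|\le C\sup|db|^2\,\|db\|$. So every solution with $C\sup|F|^2<1$ is flat, and hence gauge equivalent to the product connection. That connection is therefore an isolated point of the moduli space, and the families of Theorem \ref{thm:np} lie in another component.

For surjectivity, consider $P(u,b)=(d^*b,\,du+*Db)$ on $\Omega^0\oplus\Omega^1$. It is formally self-adjoint because $d\psi=0$. It is elliptic because the symbol of $*D$ at a covector $\zeta\ne0$ is, up to a non-zero factor, the cross product with $\zeta$, whose kernel is the line through $\zeta$ and whose image is $\zeta^\perp$. As $du$ is exact and $*Db$ is coexact, any $(u,b)\in\ker P$ has $Db=0$, and so $db=0$ by \eqref{eq:est}. For $\gamma\in d\Omega^5$, the pair $(0,*\gamma)$ is thus orthogonal to $\ker P$, and so equals $P(u,b)$ for some $u$ and $b$. Comparing coexact parts gives $Db=\gamma$.
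\end{proof}

\end{document}
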